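# Optimal-space Spectral Sparsification in Insertion-only Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of computing a $(1\pm\epsilon)$ spectral sparsifier of an $n$-vertex graph in one pass over a stream of edge insertions. In the static setting, such a sparsifier takes $O(n\log n/\epsilon^2)$ bits [Batson-Spielman-Srivastava], and for $\epsilon=\omega(n^{-1/4})$ this is optimal even for cuts [Carlson-Kolla-Srivastava-Trevisan]. The best streaming bound has been larger by a $\mathrm{poly}(\log\log n)$ factor [Cohen-Addad-Woodruff-Xie-Zhou], leaving open whether streaming is inherently more expensive.

We show that it is not: for every $\epsilon$, a state of $O(n\log n/\epsilon^2)$ bits suffices. Our starting point is the *irrevocable contraction* technique that Khanna, Putterman, and Sudan introduced for hypergraph streams. We split the stream into edges with very short descriptions and expanders of large girth. We contract the expanders, and permanently merge a vertex's records in different expanders once these are strongly connected. The merged graph can then be resparsified repeatedly without the logarithmic loss of matrix concentration.

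## 1 Introduction

This paper concerns the space needed to *sparsify a graph* whose edges arrive in a stream.

For a weighted graph $G=(V,E,w)$ and $x\in\mathbb R^V$, write $G(x)=\sum_{uv\in E}w_{uv}(x_u-x_v)^2$. A $(1\pm\epsilon)$ *spectral sparsifier* of $G$ is a reweighted subgraph $H$ such that for every $x$,
$$H(x)\in(1\pm\epsilon)\,G(x).$$
Taking $x\in\{0,1\}^V$ shows that $H$ preserves all cuts.

The static problem is well understood. Batson, Spielman, and Srivastava [BSS12] showed that $O(n/\epsilon^2)$ edges suffice, which is $O(n\log n/\epsilon^2)$ bits. Carlson, Kolla, Srivastava, and Trevisan [CKST19] showed that for $\epsilon=\omega(n^{-1/4})$, every data structure approximating all cuts needs $\Omega(n\log n/\epsilon^2)$ bits.

The streaming problem goes back to Ahn and Guha [AG09]. Kelner and Levin [KL13] and Kyng, Pachocki, Peng, and Sachdeva [KPPS17] obtained $O(n\log^2n/\epsilon^2)$ bits by repeated sampling. Most recently, Cohen-Addad, Woodruff, Xie, and Zhou [CWXZ25] asked whether sparsification needs any more space in a stream than offline, and reduced the overhead to $\mathrm{poly}(\log\log n)$. Two questions remain:

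1. Can a sparsifier be maintained in the space that it takes to write one down?
2. In particular, for constant $\epsilon$, do $O(n)$ words suffice, as they do for a spanning forest?

To our knowledge, both were open even for cut sparsifiers.

### 1.1 Our Contributions

We answer both questions affirmatively. As in [CWXZ25], the stream has $\mathrm{poly}(n)$ edges, with positive integer weights of size $\mathrm{poly}(n)$.

**Theorem 1.1.** *For every $\epsilon\in(0,1)$, there is a one-pass insertion-only algorithm using $O(n\log n/\epsilon^2)$ bits of space that, with probability $1-1/\mathrm{poly}(n)$, outputs a $(1\pm\epsilon)$ spectral sparsifier with $O(n/\epsilon^2)$ edges.*

Here *space* is the number of bits retained from one update to the next. We do not bound the time or scratch memory used to compute the next state, whereas [CWXZ25] also achieve polynomial update time.

The lower bound of [CKST19] applies to the retained state, so we obtain a tight characterization:

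**Corollary 1.2.** *For $\epsilon=\omega(n^{-1/4})$ below a sufficiently small constant, cut and spectral sparsification in insertion-only streams both have space complexity $\Theta(n\log n/\epsilon^2)$.*

### 1.2 Technical Overview

#### 1.2.1 Where the Overhead Comes From

Let $d\approx1/\epsilon^2$. Following [CWXZ25], we first use online sampling [CMP20] to shorten the stream to $nd\cdot\mathrm{polylog}(n)$ edges. Merge-and-reduce would now use $\Theta(\log\log n)$ levels, whose sizes and errors add up.

Random resparsification avoids these levels, but it fails with only $O(d)$ edges per vertex. Somewhere, a vertex will get the wrong degree, or a small set will get the wrong number of edges. We rule out such local failures deterministically, and prove that they were the only source of the loss.

#### 1.2.2 The Work of [KPS25]

Khanna, Putterman, and Sudan removed a $\log m$ factor from the space for sparsifying a stream of $m$ hyperedges. They observed that insertions never weaken a strongly connected component. The sketches of its vertices can therefore be added together for good, and few distinct components are left to pay for. Their bounds hide $\mathrm{polylog}(n)$ factors, so they give nothing new for graphs. We will apply their principle to a different collection of objects, which we describe next.

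#### 1.2.3 Storing Local Edges Cheaply

Suppose a graph has a spanner with $O(nd)$ edges and small stretch. Every other edge can then be named by a short path, using far fewer than $\log n$ bits. This saving pays for merge-and-reduce.

If there is no such spanner, the graph contains an expander of large girth and minimum degree $d$. We call it a *piece*, and subtract an equal weight from each of its edges, in the manner of Misra and Gries [MG82]. It remains to sparsify the sum of the pieces.

#### 1.2.4 Saving Space by Contracting Pieces

Call the occurrence of a vertex in a piece a *share*. Our analysis compares $x_u$ with a local average of $x$ around $u$, and this average depends on the piece. Treating every share as its own vertex would cost too much space.

We therefore contract each piece to a *hub*. Large girth forces pieces to be large, so there are few hubs. Once two hubs are strongly connected, their averages stay close for the rest of the stream. A vertex's shares in them can then be merged irrevocably, by adding their degrees. Only $O(n)$ merged groups ever arise, and we call them *ports*. The contracted graph also supplies the resistance estimates for online sampling.

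#### 1.2.5 Removing the Logarithm, and Remarks

We keep a graph of large girth on the ports, and thin it by a random walk that preserves degrees. Its error is then always small on small sets. This forces the eigenvectors with large error to be spread out, and a trace exponential argument shows that such eigenvectors cost no logarithmic factor.

We close the overview with two remarks:

1. Girth is not useful for very small $\epsilon$. There we use a separate argument, based on projecting out directions of large covariance as in Bansal, Jiang, and Meka [BJM23].
2. Several other ingredients have precedents. Degree-preserving sparsification appears in [CGP+18], and sparsification by discrepancy in [RR20]. The walk and its quadratic compensation follow [BG17, Ban19]. The links between local sparsity and eigenvalues are in the spirit of [BL06, ABS10], and the extraction of expanders is in the spirit of [KS96].

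### 1.3 Organization

Section 2 collects definitions and tools. Sections 3 and 4 prove Theorem 1.1 for large and small $\epsilon$, respectively.

## 2 Preliminaries

### 2.1 Definitions

Let $\ell=\log_2n$ and $d=\lceil\epsilon^{-2}\rceil$. It suffices to achieve error $O(\epsilon)$, for large $n$ and $\epsilon$ below a small constant. We assume $d\le n$, since otherwise we can store the graph.

The stream is fixed in advance, and $G$ denotes the prefix read so far. "With high probability" means probability $1-n^{-c}$ for any desired constant $c$, and $C$ is a sufficiently large constant. Our algorithms halt if they exceed their space budget.

For graphs $A$ and $B$, we write $A\preceq B$ if $A(x)\le B(x)$ for all $x$. We write $L_A$ for the Laplacian, $\chi_e$ for the signed incidence vector of $e$, and $R_A(e)$ for the effective resistance, which is infinite across components. A weight is *moderate* if it lies in $[n^{-O(1)},n^{O(1)}]$.

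For a linear functional $f$, let $\|f\|_*$ be the least number such that $f(x)^2\le\|f\|_*^2\,G(x)$ for all $x$. Insertions can only decrease $\|f\|_*$.

### 2.2 Useful Notions from Prior Work

**Theorem 2.1** [BSS12, dCSHS16]. *Let $A_e$ be positive semidefinite $\nu\times\nu$ matrices with sum $A$, and let $\gamma\in(0,1)$. There are coefficients $s_e\ge0$, of which $O(\nu/\gamma^2)$ are nonzero, with $A\preceq\sum_es_eA_e\preceq(1+\gamma)A$.*

Consider a stream $A$ of $\mathrm{poly}(n)$ edges of moderate weight on $\nu\le n$ vertices. By standard merge-and-reduce, we can deterministically maintain a *coarse copy* $\tilde A$, with $A/2\preceq\tilde A\preceq A$, in $\nu\ell^{O(1)}$ bits.

**Theorem 2.2** [Tro11]. *Let $X_i$ be symmetric martingale differences of dimension at most $n$. Suppose that $\|X_i\|\le R$ and $\|\sum_i\mathbb E[X_i^2\mid\text{past}]\|\le\sigma^2$ almost surely. Then $\|\sum_iX_i\|=O(\sigma\sqrt\ell+R\ell)$ with high probability.*

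The next statement is the norm bound of Brailovskaya and van Handel, simplified by the AM-GM inequality.

**Theorem 2.3** [BvH24]. *Let $X$ be a sum of independent centered symmetric $n\times n$ matrices, each of norm at most $R$. Let $\sigma^2=\|\mathbb EX^2\|$ and $v^2=\sup_{\|B\|_F\le1}\mathbb E\langle B,X\rangle^2$. Then $\|X\|=O(\sigma+(v+R)\ell^2)$ with high probability.*

**Theorem 2.4** [BG17]. *Every subspace of $\mathbb R^m$ of codimension at most $m/4$ contains the range of a positive semidefinite matrix $U$ with $U_{ee}\le1$ for all $e$, $\operatorname{tr}U\ge m/2$, and $U\preceq4\operatorname{diag}(U)$.*

### 2.3 Sampling and Thinning

We use online sampling [CMP20] with adaptive estimates, so we include its short analysis.

**Claim 2.5.** *Insert $\mathrm{poly}(n)$ edges of moderate weight on $\nu\le n$ vertices, and let $0<\gamma\le1$. Only $O(\nu\ell/\gamma)$ of them satisfy $w_eR(e)\ge\gamma$ just before their insertion.*

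*Proof.* Take the product, over all components, of the weighted number of spanning trees. It starts at $1$ and stays below $n^{O(\nu)}$. Fewer than $\nu$ edges join two components, and each multiplies the product by $w_e$. Every other edge multiplies it by $1+w_eR(e)$. ∎

The *sampler* produces a stream $G'$. Given an edge $e$ and an estimate $\hat R(e)$, it rounds $\min(1,Cd\ell w_e\hat R(e))$ up to a power of two, $p_e$. It keeps $e$ with probability $p_e$ and weight $w_e/p_e$. The estimate may depend on the entire past. It is *$\kappa$-valid* if $R_{G'}(e)\le\hat R(e)\le\kappa R_{G'}(e)$.

**Claim 2.6.** *With high probability, for as long as the estimates are $\kappa$-valid, $G'$ is a $(1\pm\epsilon)$ sparsifier of $G$ with $O(\kappa nd\ell^2)$ edges.*

*Proof.* Fix a prefix and normalize by its Laplacian. Stop the process at the first invalid estimate or failure of sparsification. Until then, $\hat R(e)$ is at least half the resistance of $e$ in the fixed prefix. So Theorem 2.2 applies with $R,\sigma^2=O(1/(Cd\ell))$, and we take a union bound over prefixes.

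For each kept edge, its new weight times $R_{G'}(e)$ is at least $1/(2Cd\ell\kappa)$. Claim 2.5 bounds the number of such edges. ∎

Our second subroutine, *thinning*, acts on $m\ge100$ edges. It replaces each weight $W_e$ by $W_e(1+\xi_e)$ and deletes the edges of weight zero.

**Claim 2.7.** *For every subspace $\mathcal S\subseteq\mathbb R^m$ of codimension at most $m/100$, there is a continuous martingale $\xi\in\mathcal S\cap[-1,1]^m$, started at $0$, such that:*

1. *Its covariance rate $U$ satisfies $U\preceq4\operatorname{diag}(U)\preceq4I$.*
2. *Its expected duration is at most $8$.*
3. *It ends with at least $m/4$ coordinates equal to $-1$.*

*Proof.* Add the constraint $\sum_e\xi_e=0$, and freeze each coordinate when it reaches $\pm1$. While at least $m/4$ coordinates are unfrozen, run Brownian motion on them with the covariance from Theorem 2.4, recomputed after each freeze.

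The quantity $\|\xi\|^2\le m$ has drift at least $m/8$, which gives item 2. At the end, more than $3m/4$ coordinates are frozen and their sum has absolute value below $m/4$, which gives item 3. ∎

Let $Z_e$ be the total change that thinning has made to the weight of $e$. After each update, we round the weights up to multiples of $n^{-C}$. Thus $W_e=w_e+Z_e$, where $w_e$ is the moderate initial weight plus all rounding. Rounding increases $w_e$ by a factor of at most $1+1/n$ in total.

## 3 Building Sparsifiers by Contraction

This section handles the main case, which includes every constant $\epsilon$:

**Theorem 3.1.** *Theorem 1.1 holds when $d\le2^{\ell^{1/10}}$.*

We use the parameters
$$b=\lceil\log_2(d\ell)\rceil,\qquad\eta=2^{-b^3},\qquad g=4b^3.$$
Note that $b\to\infty$ and $b=O(\ell^{1/10})$.

A vertex set is *small* if its size is at most $2^{g/2}=\eta^{-2}$. By the Moore bound, a graph of girth above $g$ and minimum degree at least $3$ has more than $2^{g/2}$ vertices. So in a graph of girth above $g$, small sets induce $2$-degenerate subgraphs.

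We process $G'$ in *blocks* of $n$ edges, storing the unfinished block explicitly. Our estimates will be $O(\ell^6)$-valid, so there are at most $T=O(d\ell^8)$ blocks.

Whenever a vertex has received $T$ edges of $G'$, its later edges go to a fresh clone. This leaves at most $3n$ vertices, each of degree at most $T$. A vector $x\in\mathbb R^V$ gives each clone, and later each port, the value of its original vertex.

### 3.1 Buffers and Pieces

A *buffer* on $O(n)$ vertices receives one batch of edges per block. Each edge has a moderate weight and a *label* $\theta_e$, which is a moderate power of two. We may *withdraw* weight from the edges it holds at any time.

**Claim 3.2.** *A buffer can be maintained deterministically so that:*

1. *The held and withdrawn weights together form a $(1\pm\epsilon)$ sparsifier of the received graph. Their total of $w_e/\theta_e$ is at most $1+\epsilon$ times the received total.*
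2. *It holds $O(ndb^3)$ edges, all of moderate weight.*
3. *At the end of a block it fits in $O(nd\ell)$ bits, provided that some graph with $O(nd)$ edges and maximum degree $2^{O(b)}$ joins the endpoints of each held edge by a path of length below $g$.*

*Proof.* To *reduce* a graph, apply Theorem 2.1 to the matrices $w_e(\chi_e\chi_e^\top\oplus\theta_e^{-1})$ with $\gamma=\epsilon/(4\log_2T+8)$. Reduce each batch and place it at level $0$. When two graphs share a level, reduce their union and move it up.

Withdrawals only decrease weights. So the inputs of all reductions into level $j$ sum to at most $(1+\gamma)^j$ times what was received, and the total relative error is at most $\epsilon/2$.

Delete an edge as soon as it falls below $n^{-2}$ times its received weight. At the end of each block, round weights down to $O(b)$ significant bits. These steps lose at most another $\epsilon/2$. There are $O(b)$ levels of $O(ndb^2)$ edges each, so items 1 and 2 hold.

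For item 3, store the given graph and list the held edges by their first endpoint. The other endpoint is named by a path, in $O(gb)=O(b^4)$ bits. The weight, label, and level take $O(b)$ bits. The list therefore takes $O(ndb^7)=O(nd\ell)$ bits. ∎

The next claim finds a piece whenever a subgraph of large girth is too dense.

**Claim 3.3.** *Let a simple graph with moderate weights have $\nu=3n$ vertices and at least $12nd$ edges. There are a subgraph $P$ and a power of two $\theta$ such that:*

1. *As an unweighted graph, $P$ has minimum degree at least $d$ and conductance $\Omega(1/\ell)$.*
2. *All edges of $P$ have weight at least $\theta$, and an $\Omega(1/\ell)$ fraction have weight below $2\theta$.*

*Proof.* Number the dyadic weight classes $0,\dots,\Lambda$ in increasing order, where $\Lambda=\Theta(\ell)$. Put $f(v)=1+\log_2v/\log_2\nu$ and $\varphi(j)=2-j/\Lambda$. Give a subgraph with $m$ edges, $v$ vertices, and lightest class $j$ the score $m/(vf(v)\varphi(j))$.

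Let $P$ maximize the score, and let $\mu=m/v$ be its density. The whole graph scores at least $d$, so $\mu\ge d$. Deleting a vertex leaves at most $\mu(v-1)$ edges, so every degree is at least $\mu$.

A set $S$ with $|S|\le v/2$ spans at most $\mu|S|(1-1/(2\log_2\nu))$ edges, and its complement spans at most $\mu(v-|S|)$. So at least $\mu|S|/(2\log_2\nu)$ edges leave $S$, while at most $\mu|S|$ lie inside it. This gives the conductance bound.

Finally, deleting the lightest class leaves at most $m(1-1/(2\Lambda))$ edges. Take $\theta$ to be the lower end of that class. ∎

A *piece* $P_i$ is such a subgraph, of girth above $g$, with every edge given weight $\theta_i$. For $u\in P_i$, the *share* $(i,u)$ has weight $\delta_{iu}=\theta_i\deg_{P_i}(u)$. The mean of the piece is
$$h_i(x)=\frac{\sum_u\delta_{iu}x_u}{\sum_u\delta_{iu}}.$$

**Claim 3.4.** *Let $A$ be the adjacency matrix of a weighted $2$-degenerate graph. Suppose that $A_{uv}\le c\min(D_u,D_v)/d$ and $\sum_vA_{uv}\le cD_u$ for some numbers $D_u$. Then $|x^\top Ax|\le3c\epsilon\sum_uD_ux_u^2$.*

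*Proof.* Orient the edges with out-degree at most $2$. For each edge $u\to v$, use $2|x_ux_v|\le\sqrt d\,x_u^2+x_v^2/\sqrt d$, and sum. ∎

Comparing $x_u$ with the mean loses a factor $\ell^2$. A local average avoids this loss and is still very close to the mean:

**Claim 3.5.** *For every piece $P_i$ there are linear functionals $y_{iu}$ such that:*

1. $\sum_u\delta_{iu}(x_u-h_i(x))^2\le O(\ell^2)P_i(x)$.
2. $\sum_u\delta_{iu}(x_u-y_{iu}(x))^2\le2P_i(x)$.
3. $\delta_{iu}(y_{iu}(x)-h_i(x))^2\le O(\ell^2\eta)P_i(x)$ *for every $u$.*

*Proof.* Item 1 is Cheeger's inequality. Let $D=\operatorname{diag}(\delta_{iu})$, let $A$ be the normalized adjacency matrix, and let $\Pi$ project onto its eigenvalues above $1/2$. Set $y_{iu}(x)=(D^{-1/2}\Pi D^{1/2}x)_u$. Item 2 follows from $I-\Pi\preceq2(I-A)$.

The ball of radius $r=g/2-1$ around $u$ induces a tree. Claim 3.4 therefore gives
$$\Pi_{uu}\le4^r\|A^r\mathbf 1_u\|^2\le(6\epsilon)^{2r}\le\eta.$$
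Since $\Pi$ fixes $D^{1/2}\mathbf 1$, the left side of item 3 equals $\langle\Pi\mathbf 1_u,D^{1/2}(x-h_i(x)\mathbf 1)\rangle^2$. Apply Cauchy-Schwarz and item 1. ∎

We extract pieces from a buffer $B_1$ whose labels are all $1$. In this procedure, parallel edges count as one edge with their total weight.

> **Algorithm 1: ExtractPieces(block)**
>
> 1. Insert the block into $B_1$.
> 2. Take a maximal subgraph of $B_1$ of girth above $g$. If it has fewer than $12nd$ edges, stop.
> 3. Find a piece $P_i$ in this subgraph by Claim 3.3, and withdraw $\theta_i$ from each of its edges.
> 4. Run Contract($P_i$), and return to step 2.

When Algorithm 1 stops, the maximal subgraph meets the condition of Claim 3.2(3).

Each withdrawal lowers the weight class of an $\Omega(1/\ell)$ fraction of the piece's edges. Within a block, each of at most $nT$ pairs changes class $O(\ell)$ times. Hence all pieces together have at most $\Gamma n$ edges, for some $\Gamma=\Theta(\ell^2T^2)=2^{O(b)}$. No piece is small, so there are at most $\Gamma\eta^2n$ pieces.

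### 3.2 Contracting Strongly Connected Pieces

The shares of each vertex are grouped into *ports*, at most one of which is *open*. A port $q$ stores only its vertex, its number of shares, their total weight $D_q$, and a pointer $\pi(q)$ to one hub. We also build a graph $J$ on the hubs, of which we store a coarse copy $\tilde J$.

> **Algorithm 2: Contract($P_i$)**
>
> 1. Create hub $i$, and close every port that has $\Gamma$ shares.
> 2. For each $u\in P_i$ with an open port $q$, add to $J$ a *test edge* $\{i,\pi(q)\}$ of weight $\min(\delta_{iu},D_q)$.
> 3. Close each such port whose test edge $e$ now has $w_eR_{\tilde J}(e)>\eta$.
> 4. For each $u\in P_i$:
>    - If $u$ has no open port, open a port $q$ containing $(i,u)$, with $D_q=\delta_{iu}$ and $\pi(q)=i$. This share is *selected*.
>    - Otherwise, merge $(i,u)$ into the open port $q$, adding $\delta_{iu}$ to $D_q$. The share is *eligible* if now $\delta_{iu}\ge D_q/(2\Gamma)$. Select an eligible share with probability $\min(1,C\ell\delta_{iu}/D_q)$. If it is selected, add $\{i,\pi(q)\}$ to $J$ with weight $D_q-\delta_{iu}$, and set $\pi(q)=i$.

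Let $F$ be the union of the pieces, viewed as a graph on the ports. Each edge $e$ of $P_i$ has weight and label $\theta_e=\theta_i$. Port $q$ has weighted degree $D_q$ in $F$, and meets at most $\Delta=T\Gamma$ edges.

**Claim 3.6.** *There are at most $N=5n$ ports. The ports and $\tilde J$ take $O(n\ell)$ bits.*

*Proof.* At most $3n$ ports are open. There are at most $\Gamma n$ shares, so step 1 closes at most $n$ ports. A test edge that fails in step 3 had $w_eR_J(e)>\eta/2$ when it was inserted. By Claim 2.5, this happens $O(\Gamma\eta^2n\cdot\ell/\eta)\le n$ times. Finally, $\tilde J$ takes $\Gamma\eta^2n\ell^{O(1)}\le n$ bits. ∎

Join the original vertex of each port $q$ to $\pi(q)$ with weight $D_q$, and add $J$. This gives a graph $K$ on $V$ and the hubs, with
$$K(x,y)=\sum_qD_q(x_q-y_{\pi(q)})^2+J(y).$$
The sampler's estimate $\hat R(e)$ is $\ell^4$ times the resistance of $e$ in the union of $K$, $B_1$, and the unfinished block. Here we identify clones and use $\tilde J$ in place of $J$.

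**Claim 3.7.** *With high probability, the following hold throughout the stream:*

1. *The estimates are $O(\ell^6)$-valid, and $G'$ is a $(1\pm\epsilon)$ sparsifier of $G$.*
2. *Each share $(i,u)$ of a port $q$ satisfies $\delta_{iu}\|h_i-h_{\pi(q)}\|_*^2\le2^{O(b)}\eta$.*
3. *For all $x\in\mathbb R^V$, we have $F(x)/O(\ell^2)\le\min_yK(x,y)\le O(\ell^3)G(x)$.*

*Proof.* Stop the process at the first violation of any assertion in the claim or its proof. We may then prove each assertion assuming all of them at earlier steps, and take a union bound over steps.

*Item 1.* Minimizing over $y$ does not change resistances within $V$. So item 3 and Claim 3.2(1) make the next estimate valid, and Claim 2.6 applies. In particular $F\preceq4G$, and Claim 3.5(1) gives
$$\sum_{(i,u)}\delta_{iu}(x_u-h_i(x))^2\le O(\ell^2)G(x).\tag{1}$$

*Selections.* The selection probabilities in a port sum to $O(\ell^2)$, since $D_q$ is always moderate. So with high probability each port has $O(\ell^2)$ selections.

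Let $\bar D_s$ be the weight of a port just after share $s$ is selected. We claim that $D_q\le4\bar D_s$ for as long as $s$ is the latest selection. Consider the shares that first take $D_q$ above $4\bar D_s$, and suppose none is selected. Each has weight below $D_q/(C\ell)$, because $\Gamma\ge C\ell$. Thus $D_q\le5\bar D_s$ throughout, and the ineligible shares weigh at most $2.5\bar D_s$ in total. The eligible shares then weigh at least $\bar D_s/2$, so their selection probabilities sum to at least $C\ell/10$. The chance that all are missed is at most $e^{-C\ell/10}$.

An edge $\{i,j\}$ of $J$ created by $u$ satisfies $(h_i-h_j)^2\le2(x_u-h_i)^2+2(x_u-h_j)^2$. The edges that a port creates while $s$ is its latest selection weigh $O(\bar D_s)$ in total. Together with (1), this gives
$$K(x,h(x))\le O(\ell^2)G(x)+O(1)\sum_{s=(i,u)\text{ selected}}\bar D_s(x_u-h_i(x))^2.\tag{2}$$

*Item 2.* Since $\bar D_s\le2\Gamma\delta_{iu}$, inequalities (1) and (2) give $J(h(x))\le2^{O(b)}G(x)$. A test edge $\{i,j\}$ of weight $w$ that passes step 3 therefore satisfies
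$$w\|h_i-h_j\|_*^2\le2^{O(b)}\eta.$$
This remains true after all later insertions.

For a share $(i,u)$ of $q$, there is a path of at most $\Gamma$ passed test edges from $i$ to $\pi(q)$. If the share was not selected, the path starts with its own test edge, of weight $\delta_{iu}$. It continues along the test edges of the later selections, which weigh at least $\delta_{iu}/(2\Gamma)$ by eligibility. The triangle inequality proves item 2.

*Item 3, lower bound.* Use the same path, but replace the test edges of later selections by the edges added in step 4. Finish with the edge from $\pi(q)$ to the vertex of $q$. This path has length $O(\ell^2)$. Sending $\delta_{iu}$ units along it for every share respects all weights of $K$. By Cauchy-Schwarz,
$$F(x)\le2\sum_{(i,u)}\delta_{iu}(x_u-y_i)^2\le O(\ell^2)K(x,y).$$

*Item 3, upper bound.* Suppose that $(i,u)$ opens $q$ or is eligible on joining it. Whether or not it is selected, the proof of item 2 gives $\delta_{ju}\|h_j-h_i\|_*^2\le2^{O(b)}\eta$ for every current share $(j,u)$ of $q$. Hence
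$$D_q(x_u-h_i)^2\le2\sum_j\delta_{ju}\big((x_u-h_j)^2+(h_j-h_i)^2\big)\le O(\ell^2)G(x).$$
So each possible term of the sum in (2) is at most $O(\ell^2)G(x)$. By (1), the conditional expectations of these terms total $O(\ell^3)G(x)$. Normalize by the Laplacian of a fixed prefix, and apply Theorem 2.2 with $R=O(\ell^2)$ and $\sigma^2=O(\ell^5)$. This bounds the sum by $O(\ell^3)G(x)$. ∎

### 3.3 Sparsification Implementation

We sparsify $F$ using a second buffer $B_2$ and an explicit graph $H$, both on the ports. An edge $e=pq$ of $H$ is *light* if its weight satisfies
$$W_e\le c_e:=\min(D_p/d,\ D_q/d,\ \Gamma\theta_e).$$
The following procedure runs after each call to Algorithm 1.

> **Algorithm 3: SparsifyPieces**
>
> 1. Insert the new edges of $F$ into $B_2$.
> 2. While some edge of $B_2$ has endpoints at hop distance at least $g$ in $H$:
>    - Withdraw this edge entirely and add it to $H$.
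>    - If $H$ has more than $200Nd$ edges, thin its light edges by Claim 2.7. Choose $\mathcal S$ so as to preserve every weighted degree and the sum $\sum_eW_e/\theta_e$.

Let $F'$ be the graph of edges moved into $H$ so far, with the weights $w_e$ of Section 2.3. By Claim 3.2, as graphs on the ports,
$$(1-2\epsilon)F\preceq F'+B_2\preceq(1+2\epsilon)F.\tag{3}$$

We first bound the space.

**Claim 3.8.** *The graph $H$ has girth above $g$, and the algorithm retains $O(nd\ell)$ bits.*

*Proof.* The girth bound is immediate from step 2. By (3) and degree preservation, port $q$ has weighted degree at most $2D_q$ in $H$. Also $\sum_eW_e/\theta_e\le2\Gamma n$. So at most $2Nd+2n$ edges are not light.

Every call to thinning therefore has at least $100(N+1)$ light edges, and Claim 2.7 applies. Thus $H$ has $O(nd)$ edges. When Algorithm 3 stops, $H$ meets the condition of Claim 3.2(3) for $B_2$. We have already bounded the rest of the state. ∎

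### 3.4 Sparsification Analysis

The sampler and Algorithms 1 and 2 never read $B_2$ or $H$. We may thus fix their entire execution and assume Claim 3.7. From now on $G$, $F$, $D_q$, and $c_e$ denote *final* values, which are deterministic.

Put $\rho_e=1/(dc_e)$. An edge is thinned only when it is light, and $c_e$ only grows over time. So at all times,
$$Z_e\ge-w_e,\qquad|Z_e|\le2c_e,\qquad\rho_e|Z_e|\le2\epsilon^2.\tag{4}$$

The contractions let us represent each edge by a vector that lies almost entirely on two coordinates:

**Claim 3.9.** *For the edges $e=pq$ of $F$, there are deterministic vectors*
$$a_e=\big(\mathbf 1_p/\sqrt{D_p}-\mathbf 1_q/\sqrt{D_q}\big)\oplus\alpha_e\in\mathbb R^N\oplus\mathbb R^n$$
*with the following properties:*

1. $\|\alpha_e\|^2\le2^{O(b)}\eta\rho_e$ *and* $\|a_e\|^2\le3\rho_e$.
2. *Each $x\in\mathbb R^V$ has a lift $\hat x$ with $\|\hat x\|^2=O(G(x))$ and $\langle a_e,\hat x\rangle=x_p-x_q$ for all $e=pq$.*
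3. *At all times, $\sum_{e\in F'}w_ea_ea_e^\top\preceq O(1)\,I$.*

*Proof.* Let $\bar y_q=\sum_{(i,u)\in q}\delta_{iu}y_{iu}/D_q$ and $z_q(x)=x_q-\bar y_q(x)$. Convexity and Claim 3.5(2) give
$$\sum_qD_qz_q(x)^2\le2F(x)\le8G(x).$$
Convexity and Claims 3.5(3) and 3.7(2) give $D_q\|\bar y_q-h_{\pi(q)}\|_*^2\le2^{O(b)}\eta$.

Let $e=pq$ come from $P_i$. Its label $\theta_e$ is at most the weight of either of its shares. Comparing both $\bar y_p$ and $\bar y_q$ with $h_i$ by Claim 3.7(2), we get $\theta_e\|\bar y_p-\bar y_q\|_*^2\le2^{O(b)}\eta$.

Choose $\alpha_e$ in the range of $L_G$ so that $\langle\alpha_e,L_G^{1/2}x\rangle=\bar y_p(x)-\bar y_q(x)$. Item 1 follows from $1/\theta_e\le d\Gamma\rho_e$ and $1/D_p,1/D_q\le\rho_e$. For item 2, take $\hat x=(\sqrt{D_q}\,z_q(x))_q\oplus L_G^{1/2}x$.

For item 3, take a unit vector $\omega\oplus\omega'$ and put $x=L_G^{+/2}\omega'$. Then $\langle a_e,\omega\oplus\omega'\rangle=f_p-f_q$, where $f_q=\omega_q/\sqrt{D_q}+x_q-z_q(x)$. By (3),
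$$F'(f)\le2F(f)\le6\Big(2\|\omega\|^2+F(x)+2\sum_qD_qz_q(x)^2\Big)=O(1).\qquad∎$$

Next, we show that local failures never occur.

**Claim 3.10.** *At all times, every vector $f$ on the ports with small support satisfies*
$$\Big|\sum_{e=pq}Z_e(f_p-f_q)^2\Big|\le13\epsilon\sum_qD_qf_q^2.$$

*Proof.* Thinning preserves degrees, so the sum equals $-2\sum_eZ_ef_pf_q$. We use $|Z_e|\le\max(Z_e,0)+w_e$, and bound the two adjacency forms at $|f|$.

The positive parts of $Z$ are supported on $H$, which has girth above $g$. They have weighted degrees at most $2D_q$. By (4) and Claim 3.4, they contribute at most $6\epsilon\sum_qD_qf_q^2$.

Let $A$ be the adjacency matrix of the pieces extracted so far. By (3), the weighted degrees of $F'+B_2$ are at most $1+2\epsilon$ times those of these pieces. Using (3) again, its adjacency matrix is $\preceq4\epsilon\operatorname{diag}(D_q)+(1-2\epsilon)A$. Applying Claim 3.4 to each piece shows that the weights $w_e$ contribute at most $7\epsilon\sum_qD_qf_q^2$. ∎

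Concatenate all the thinning walks, so that $E=\sum_eZ_ea_ea_e^\top$ is a continuous martingale. Stop it if $\|E\|$ reaches $1$. Fix a sign $s\in\{\pm1\}$, and define
$$Y=\frac1\epsilon\sum_e\rho_eZ_e^2a_ea_e^\top,\qquad X=sE-Y.$$
By (4), we have $\rho_eZ_e^2/\epsilon\le2\epsilon|Z_e|\le2\epsilon(Z_e+2w_e)$. Claim 3.9(3) then gives $\|Y\|=O(\epsilon)$ and $\|X\|\le2$.

Let $\lambda=C_1\epsilon$ for a large constant $C_1$, and let $\Pi$ project onto the eigenvalues of $X$ that are at least $\lambda$. These eigenvectors barely meet any single edge:

**Claim 3.11.** *At all times, every edge satisfies $\|\Pi a_e\|^2\le25\rho_e/\ell^2$.*

*Proof.* Let $k=\lceil\log_2\ell\rceil\le b$. Let $\omega$ be supported on at most $(\Delta+1)^k=2^{O(b^2)}$ ports, and write $X(\omega\oplus0)=\omega'\oplus\zeta$.

The support of $\omega'$ lies in that of $\omega$ and its neighbors, which is a small set. By Claim 3.10 and $\|Y\|=O(\epsilon)$, we get $\|\omega'\|\le(\lambda/2)\|\omega\|$ when $C_1$ is large.

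Only $2^{O(b^2)}$ edges contribute to $\zeta$. Each contributes a vector of norm at most
$$2|Z_e|\,\|a_e\|\,\|\alpha_e\|\,\|\omega\|\le2^{O(b)}\sqrt\eta\,\|\omega\|.$$
Hence $\|\zeta\|\le2^{-b^3/3}\|\omega\|$.

Iterating $k$ times from $\mathbf 1_q$ gives $\|X^k\mathbf 1_q\|\le(\lambda/2)^k+k2^k2^{-b^3/3}$. Since $\lambda^{-k}\le2^{O(b^2)}$,
$$\|\Pi\mathbf 1_q\|\le\lambda^{-k}\|X^k\mathbf 1_q\|\le2/\ell.$$
Finally, $\|\Pi a_e\|\le4\sqrt{\rho_e}/\ell+\|\alpha_e\|\le5\sqrt{\rho_e}/\ell$. ∎

This gain of $\ell^2$ is what removes the logarithm.

**Claim 3.12.** *With high probability, $\|E\|=O(\epsilon)$ throughout.*

*Proof.* Let $\beta=\ell/\epsilon$ and $\Phi=\operatorname{tr}e^{\beta X}$. Let $\mu_i$ and $\psi_i$ be the eigenvalues and orthonormal eigenvectors of $X$. Put $t_{ei}=\langle a_e,\psi_i\rangle^2$, and let $v_e$ be the variance rate of $Z_e$.

The coefficient $sZ_e-\rho_eZ_e^2/\epsilon$ has drift $-\rho_ev_e/\epsilon$. By (4), its derivative in $Z_e$ has absolute value at most $2$. So by Claim 2.7(1), the entry $(i,j)$ of $dX$ in the current eigenbasis has variance rate at most $16\sum_ev_et_{ei}t_{ej}$.

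The second derivative of $\Phi$ in a direction $B$ is
$$\beta\sum_{i,j}\frac{e^{\beta\mu_i}-e^{\beta\mu_j}}{\mu_i-\mu_j}(\psi_i^\top B\psi_j)^2.$$
For $\mu_j\le\mu_i$, the divided difference is at most $e^{\beta\mu_i}\min(\beta,1/(\mu_i-\mu_j))$. By Itô's formula, the drift of $\Phi$ is therefore at most
$$\beta\sum_{e,i}v_et_{ei}e^{\beta\mu_i}\bigg[-\frac{\rho_e}\epsilon+16\sum_{j:\,\mu_j\le\mu_i}t_{ej}\min\Big(\beta,\frac1{\mu_i-\mu_j}\Big)\bigg].$$

If $\mu_i\ge2\lambda$, split the inner sum at $\mu_j=\lambda$. By Claim 3.11, the bracket is at most
$$-\frac{\rho_e}\epsilon+16\Big(\frac{25\beta\rho_e}{\ell^2}+\frac{3\rho_e}\lambda\Big)=\frac{\rho_e}\epsilon\Big(-1+\frac{400}\ell+\frac{48}{C_1}\Big)\le0.$$

The terms with $\mu_i<2\lambda$ total at most $144\beta^2e^{2\beta\lambda}\sum_e\rho_e^2v_e$. By (4), $\rho_e^2\,\mathbb E\int v_e\,dt=\rho_e^2\,\mathbb EZ_e^2\le1$. There are at most $\Gamma n$ edges, and $\Phi$ starts at $O(n)$. Since $\beta^2\Gamma=n^{o(1)}$, we get $\mathbb E\Phi\le n^2e^{2\beta\lambda}$ at every stopping time.

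The top eigenvalue of $X$ thus reaches $3\lambda$ with probability at most $n^2e^{-\beta\lambda}=n^2e^{-C_1\ell}$. If this happens for neither sign, then $\|E\|\le3\lambda+\|Y\|=O(\epsilon)<1$, and the process was never stopped. ∎

*Proof of Theorem 3.1.* Claim 3.8 gives the space bound. By Claims 3.9(2) and 3.12, every $x\in\mathbb R^V$ satisfies
$$|H(x)-F'(x)|=|\hat x^\top E\hat x|=O(\epsilon)G(x).$$
Take the union of $H$, $B_1$, $B_2$, and the unfinished block, identifying ports and clones with their original vertices. This is a reweighted subgraph of $G$. By (3) and Claims 3.2(1) and 3.7(1), it is a $(1\pm O(\epsilon))$ sparsifier. Theorem 2.1 reduces it to $O(nd)$ edges. ∎

## 4 Building Sparsifiers for Small $\epsilon$

It remains to prove the following:

**Theorem 4.1.** *Theorem 1.1 holds when $d>2^{\ell^{1/10}}$.*

### 4.1 Implementation

Every fixed positive power of $d$ now exceeds $\ell^{O(1)}$. We can thus afford a coarse copy $K$ of $G'$, whose resistances are $2$-valid estimates. By Claim 2.6, $G'$ has at most $\Gamma nd$ edges, where now $\Gamma=\Theta(\ell^2)$.

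Let $\theta_e$ be the weight of $e$ in $G'$, and set $r=\lceil d^{3/4}\rceil$ and $m=\lceil nd/r\rceil$. An edge of the stored graph $H$ is *light* if $W_eR_K(e)\le1/d$ and $W_e\le\Gamma\theta_e$.

> **Algorithm 4: GroupedThinning($e$), run for each edge of $G'$**
>
> 1. Update $K$. Add $e$ to $H$, in one of $r$ groups chosen uniformly at random.
> 2. While some group has at least $m$ light edges, thin the first $m$ of them by Claim 2.7, under two conditions:
>    - The sum $\sum_fW_f/\theta_f$ is preserved.
>    - The vector $\xi$ is orthogonal to the top $\lfloor m/200\rfloor$ eigenvectors of the Gram matrix of the $m$ matrices $W_fL_K^{+/2}\chi_f\chi_f^\top L_K^{+/2}$.

### 4.2 Analysis

**Claim 4.2.** *As long as $H\preceq2G'$, the algorithm retains $O(nd\ell)$ bits.*

*Proof.* There are at most $rm=O(nd)$ light edges. Since $\sum_eW_e/\theta_e\le2\Gamma nd$, at most $2nd$ edges have $W_e>\Gamma\theta_e$. Since $H\preceq4K$, we have $\sum_eW_eR_K(e)\le4n$. So at most $4nd$ edges have $W_eR_K(e)>1/d$. ∎

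**Claim 4.3.** *With high probability, $H$ is a $(1\pm O(\epsilon))$ sparsifier of $G'$ after every update.*

*Proof.* Condition on the stream $G'$, which determines $K$ at all times. Fix a prefix with Laplacian $L$, and put $a_e=L^{+/2}\chi_e$. Up to rounding, the normalized error is $X=\sum_eZ_ea_ea_e^\top$.

Only edges with $\theta_e\|a_e\|^2\le1/d$ are thinned within this prefix. By Theorem 2.2, with high probability the edges of this kind in each group satisfy $\sum_e\theta_ea_ea_e^\top\preceq(2/r)I$. Condition on such an assignment to groups. The groups now make independent centered contributions to $X$, and we bound the three parameters of Theorem 2.3.

First, $|Z_e|\le2\Gamma\theta_e$, so we may take $R=4\Gamma/r$.

Second, $Z_e$ is centered and at least $-2\theta_e$, so $\mathbb E|Z_e|\le4\theta_e$. Also $|Z_e|\,\|a_e\|^2\le2/d$. Applying Claim 2.7(1) to each coordinate of $Xy$, for a fixed vector $y$, gives
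$$\mathbb EX^2\preceq4\sum_e\mathbb E[Z_e^2]\,\|a_e\|^2a_ea_e^\top\preceq\frac{32}dI.$$

Third, each Gram matrix in Algorithm 4 has trace at most $m/d^2$. Its quadratic form is thus at most $200/d^2$ on unit vectors $\xi\in\mathcal S$. Since $L_K\preceq L$, these vectors also satisfy
$$\Big\|\sum_e\xi_eW_ea_ea_e^\top\Big\|_F^2\le\frac{200}{d^2},$$
where $W_e$ is the weight at the start of the walk. The covariance rate is at most $4I$ and has range in $\mathcal S$. So for $\|B\|_F\le1$, the variance rate of $\langle B,X\rangle$ is at most $800/d^2$.

Each walk deletes at least $m/4$ edges, so there are at most $4\Gamma r$ walks. Each has conditional expected duration at most $8$. Hence $v^2=O(\Gamma r/d^2)$.

Theorem 2.3 now gives $\|X\|=O(d^{-1/2}+\ell^{O(1)}d^{-5/8})=O(\epsilon)$ with high probability. Take a union bound over prefixes. ∎

*Proof of Theorem 4.1.* By Claims 2.6 and 4.3, $H$ is a $(1\pm O(\epsilon))$ sparsifier of $G$. Claim 4.2 and its proof bound the space and the number of edges. ∎

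Theorems 3.1 and 4.1 together prove Theorem 1.1.
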